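# A one-page proof of the Fu–Kleinberg lower bound for testing triangle-freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Kleinberg gave lower bounds for testing triangle-freeness of Boolean functions: $\Omega(\epsilon^{-13.239})$ queries for the canonical tester and $\Omega(\epsilon^{-6.619})$ for one-sided testers. We give a self-contained proof from one random integer matrix, the pigeonhole principle, and the strict convexity of the Euclidean ball. The second bound is proved for non-adaptive testers. An independent appendix shows that this restriction is necessary: for adaptive testers the bound is false.

## 1. Introduction

Let $f=(f_1,f_2,f_3)$ be a triple of functions $\mathbb F_2^k\to\{0,1\}$. A *triangle* of $f$ is a triple $(x,y,x+y)$ with $f_1(x)=f_2(y)=f_3(x+y)=1$. The *triangle density* of $f$ is the probability that uniformly random $x,y$ give a triangle. We call $f$ *$\epsilon$-far* if $\sum_j\Pr_x[f_j(x)\ne g_j(x)]\ge\epsilon$ for every triangle-free triple $g$.

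A *one-sided tester* queries values of $f$, always accepts a triangle-free triple, and rejects an $\epsilon$-far triple with probability at least $2/3$. It is *non-adaptive* if it chooses its queries before seeing any answers. The *canonical tester* repeatedly samples $x,y$ and checks whether they give a triangle. Put

$$C=1+\frac{\ln 8}{\ln(32/27)}=13.23927\ldots$$

**Theorem 1 (Fu–Kleinberg [FK]).** *Fix $2\le\alpha<C$. For every sufficiently small $\epsilon>0$ and every $k\ge k_0(\epsilon)$:*

*(a) Some $\epsilon$-far triple on $\mathbb F_2^k$ has triangle density at most $2\epsilon^\alpha$. The canonical tester needs $\Omega(\epsilon^{-\alpha})$ queries to find a triangle in it.*

*(b) Every non-adaptive one-sided tester needs $\Omega(\epsilon^{-\alpha/2})$ queries.*

Taking $\alpha=13.239$ gives the exponents $13.239$ and $6.619$ of [FK]. Values of $\epsilon\le1$ bounded away from zero affect only the implied constants, since the all-ones triple is $1$-far.

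### Previous work

Bhattacharyya and Xie [BX] obtained the exponents $4.847$ and $2.423$. Fu and Kleinberg improved them through a chain of constructions:

1. dense progression-free sets of integers;
2. the uniquely solvable puzzles of Coppersmith and Winograd [CW, CKSU];
3. perfect-matching-free families;
4. the conversion in [BX] of such families into functions.

Fox and Lovász [FL] later proved that the exponent $C$ is optimal.

The simplest previous route I know is Kleinberg's construction of tri-colored sum-free sets [K, §3], generalized in [KSS]. It is followed by a blow-up [BX, HX, FL] and by the reduction of [BX] from general testers to the canonical one. This route avoids puzzles, but it keeps the core of the Coppersmith–Winograd argument:

- It quotes the Behrend–Elkin theorem [Be, El] on dense progression-free sets.
- It builds three correlated hash functions modulo an odd integer, whose values form an arithmetic progression.
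- It counts surviving triples using pairwise independence, and collisions among them using three-wise independence.

### What is new

Our proof needs none of these three steps. We label a triple $(x,y,x+y)$ by the integer vector $Ax-Ay$, where $A$ is a random matrix. We then fix this label and the length of $Ax$ by pigeonhole. The only property of $A$ that needs probability is that it rarely annihilates a given nonzero vector. No progression-free set of integers is constructed or quoted, so the digit encoding inside Behrend's theorem also disappears. **Section 2 is the entire proof**, and it quotes nothing beyond Stirling's formula.

Several ideas are inherited. The constant-weight vectors and the deletion of collisions come from [CW, FK, K]. The use of a sphere is Behrend's, and Green and Wolf [GW] combined it with a random map into a torus. The blow-up and the square-root bound follow [BX]. Our subexponential loss is $2^{O(\sqrt s\log s)}$ instead of the $2^{O(\sqrt s)}$ in [K], which has no effect on Theorem 1.

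### Why part (b) says "non-adaptive"

The statement in [FK] does not mention adaptivity. It is deduced from part (a) by the reduction of [BX], which is stated there for possibly adaptive testers. In that generality, both the bound and the reduction are false.

**Theorem 2.** *For every sufficiently small $\epsilon$ and every $k\ge13\log_2(1/\epsilon)$, there is an adaptive one-sided tester making at most $\epsilon^{-6.618}$ queries.*

Thus no correct proof can remove the word "non-adaptive" from Theorem 1(b). Theorem 2 appears to be new. It is proved in the appendix only to justify the form of Theorem 1, whose proof does not use it.

## 2. Proof of Theorem 1

**Lemma.** *There are $m\ge(27/4)^{s-o(s)}$ triples $(x_i,y_i,z_i)$ of vectors in $\mathbb F_2^{3s}$ such that $x_i+y_j=z_l$ if and only if $i=j=l$.*

*Proof.* A *split* is a triple $(x,y,z)$ of vectors in $\{0,1\}^{3s}$, of Hamming weights $s,s,2s$, with $x+y\equiv z\pmod 2$. The weights force $x$ and $y$ to have disjoint supports. Hence $x+y=z$ over the integers, and $x-y$ determines the split.

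There are $(3s)!/(s!)^3=27^{s-o(s)}$ splits. Call two distinct splits *neighbours* if they have the same $x$, the same $y$, or the same $z$. Each split has at most $3\binom{2s}{s}\le3\cdot4^s$ neighbours.

Let $d=\lceil\sqrt s\rceil$ and $L=4^{d+2}$. Let $A$ be a $d\times3s$ matrix with independent uniform entries in $\{1,\dots,L\}$. Give each split the *label* $Ax-Ay\in\mathbb Z^d$. Call a split *lonely* if no neighbour has the same label.

For a fixed vector $w\neq0$, each row of $A$ is orthogonal to $w$ with probability at most $1/L$. So two distinct splits have the same label with probability at most $L^{-d}\le4^{-s}/16$. Each split is therefore lonely with probability at least $13/16$. Fix $A$ for which at least half the splits are lonely.

The pair $(Ax-Ay,\ \|Ax\|^2)$ takes at most

$$(2sL)^d\cdot d(sL)^2=4^{s+o(s)}$$

values. Hence some value $(t,r)$ is shared by $m\ge(27/4)^{s-o(s)}$ lonely splits. These are our triples.

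Suppose $x_i+y_j\equiv z_l\pmod2$. Then $(x_i,y_j,z_l)$ is a split, so $x_i+y_j=x_l+y_l$ over the integers. Apply $A$, and substitute $Ay_j=Ax_j-t$ and $Ay_l=Ax_l-t$:

$$Ax_i+Ax_j=2Ax_l.$$

The vectors $Ax_i,Ax_j,Ax_l$ all have squared length $r$, so they are equal. Thus $(x_i,y_j,z_l)$ has label $Ax_j-Ay_j=t$. It shares a component with each of the splits $i$, $j$ and $l$, which are lonely and have label $t$. It must therefore equal all three, so $i=j=l$. ∎

**Proof of (a).** Let $s$ be least with $8^s\ge\epsilon^{1-\alpha}$. Since $27/32=8^{-1/(C-1)}$, the lemma gives

$$m/8^s\ge\epsilon^{(\alpha-1)/(C-1)+o(1)}\ge\epsilon$$

for small $\epsilon$. Discard triples until $m=\lceil8^s\epsilon\rceil\le2\cdot8^s\epsilon$. By the lemma, the $x_i$ are distinct, as are the $y_i$ and the $z_i$.

For $k\ge3s$, let $f_1,f_2,f_3$ indicate that the first $3s$ coordinates lie in $\{x_i\}$, $\{y_i\}$, $\{z_i\}$, respectively. The triangles of $f$ are exactly

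$$\big((x_i,u),\ (y_i,v),\ (z_i,u+v)\big),\qquad 1\le i\le m,\quad u,v\in\mathbb F_2^{k-3s}.$$

So the triangle density is $\delta=m/64^s\le2\epsilon^\alpha$. In $q$ rounds, the canonical tester finds a triangle with probability at most $q\delta$.

The $j$th vertex of a uniformly random triangle is uniform on the support of $f_j$, which has density at least $\epsilon$. A triangle-free $g$ differs from $f$ at some vertex of every triangle. A union bound gives $1\le\epsilon^{-1}\sum_j\Pr_x[f_j(x)\ne g_j(x)]$. Thus $f$ is $\epsilon$-far. ∎

**Proof of (b).** A one-sided tester can reject only if its queries contain a triangle. Otherwise, setting all unqueried values to zero gives a triangle-free input with the same answers.

Choose independent uniform $a,b\in\mathbb F_2^k$, and run the tester on the $\epsilon$-far triple

$$\big(f_1(\cdot+a),\ f_2(\cdot+b),\ f_3(\cdot+a+b)\big).$$

Each fixed pair $x,y$ gives a triangle with probability $\delta$. A non-adaptive tester chooses its $q$ queries independently of $a,b$, and they contain at most $q^2$ pairs. Hence $2/3\le q^2\delta\le2q^2\epsilon^\alpha$. ∎

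This completes the proof of Theorem 1.

---

## Appendix. The bound fails for adaptive testers

We prove Theorem 2. The tester first estimates the Fourier coefficients of its input. From these it computes a sparse set that contains two vertices each of many disjoint triangles. It then concentrates its queries on that set.

Identify a triple of functions on $G=\mathbb F_2^k$ with its three supports, placed in three disjoint copies of $G$. We call this a *system* with three *parts*, and write $N=|G|$. Subsystems are obtained by deleting vertices. The *degree* of a vertex is the number of triangles containing it. A *matching* is a set of vertex-disjoint triangles.

We use the removal lemma of Fox and Lovász [FL, Theorems 1 and 3] in the following form.

> There is an absolute constant $0<c\le1$ such that a system with a matching of size at least $\nu N$ has at least $c\nu^CN^2$ triangles.

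The pruning and subspace sampling below are also adapted from [FL]. The rank argument is that of [CLP, EG], with unequal degree bounds.

### A.1. Pruning and sampling

**Lemma A1.** *Let $m_1,m_2,m_3$ be positive integers, let $0<\delta<1$, and put $K=\ln(1/\delta)$. Suppose at least $\delta N^2$ triangles remain whenever at most $m_i$ vertices are deleted from part $i$, for each $i$. Then some subsystem has $T\ge\delta N^2$ triangles and all degrees in part $i$ at most $KT/m_i$.*

*Proof.* Repeatedly delete a vertex that violates the degree bound, where $T$ is the current number of triangles. A deletion from part $i$ multiplies $T$ by less than $e^{-K/m_i}$. If some part $i$ ever lost $m_i$ vertices, then at the first such moment fewer than $e^{-K}N^2=\delta N^2$ triangles would remain. This contradicts the hypothesis, so the process stops earlier. ∎

Let $Q\le N$ be a power of two, and put $p=Q/N$. Choose independently a uniform subspace $H$ of size $Q$ and uniform $u,v\in G$. A *random $Q$-window* restricts the three parts to $H+u$, $H+v$ and $H+u+v$. After translation, it is a system on $H$.

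A vertex survives with probability $p$. A triangle survives with probability $p^2$, independently of $H$. Given that one triangle survives:

- A different triangle meeting it survives with probability at most $p$, since $H$ must contain a specified nonzero vector.
- A disjoint triangle survives with probability at most $p^2$, since $H$ must contain two specified vectors that are distinct and nonzero, hence linearly independent.

**Lemma A2.** *Suppose a system has a matching of size at least $\nu N$. Let $\ell=\ln(1/\nu)$ and $\ell\nu^{-C/2}\le Q\le N$. With probability $1-o(1)$ as $\nu\to0$, a random $Q$-window has a matching of size*

$$\Omega\big(\min\{\nu^CQ^2,\ \nu Q\}/\ell^2\big).$$

*Proof.* By the removal lemma, Lemma A1 applies with $m_i=\lfloor\nu N/4\rfloor$ and $\delta=c(\nu/4)^C$. Pass to the resulting subsystem. It has $T\ge\delta N^2$ triangles and maximum degree $\Delta=O(\ell T/(\nu N))$. Put $\lambda=p^2T$ and

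$$R=\frac{\lambda}{1+3p\Delta}=\Omega\big(\min\{\nu^CQ^2,\ \nu Q/\ell\}\big).$$

The hypothesis on $Q$ gives $R\to\infty$.

Let $W$ count the surviving triangles. Let $I$ count the ordered pairs of surviving triangles that intersect, including equal pairs. The survival bounds give

$$\mathbb EW=\lambda,\qquad \mathbb EI\le\lambda^2/R,\qquad \mathbb EW^2\le\lambda^2+\mathbb EI.$$

By Chebyshev's and Markov's inequalities, $W\ge\lambda/2$ and $I\le\ell\lambda^2/R$ with probability $1-o(1)$. Turán's theorem, applied to the intersection graph of the surviving triangles, gives a matching of size at least $W^2/I\ge R/(4\ell)$. ∎

### A.2. An unbalanced removal lemma

**Lemma A3.** *Let $0<\mu<1$, $1\le t\le1/\mu$ and $m\ge4t$. Suppose a system consists of the vertices of $m$ triangles that have distinct second vertices, have distinct third vertices, and use each first vertex at most $t$ times. If every degree in part 1 is at most $\mu^{3/4}N$, then*

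$$m=O(\mu^{0.00345}N\log^2N).$$

*Proof.* Put $\sigma=\mu^{3/4}$ and $K=2\ln N$. We may assume $160K\sigma\le1$, since otherwise the claim follows from $m\le N$.

Apply Lemma A1 with $\delta=N^{-2}$, $m_1=\lfloor m/(4t)\rfloor$ and $m_2=m_3=\lfloor m/4\rfloor$. Its hypothesis holds because such deletions destroy at most $3m/4$ of the given triangles. We obtain a subsystem with $T\ge1$ triangles. With $\Delta=8KT/m$, its degrees are at most $\Delta$ in parts 2 and 3, and at most $\min\{t\Delta,\sigma N\}$ in part 1.

Since $T\le m\sigma N$, we have $1\le\Delta\le8K\sigma N$. Choose $Q=2^n$ with $1/20<p\Delta\le1/10$. Then

$$1\le\frac1{160K\sigma}<Q\le N.$$

Take a random $Q$-window. Call a surviving triangle *good* if, in the window, its second and third vertices have degree one and its first vertex has degree at most $6Q^{4/7}$.

Condition on a triangle surviving. The first requirement fails with probability at most $2p\Delta\le1/5$. The expected number of other surviving triangles through its first vertex is at most

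$$\min\{1/\mu,\ \sigma Q\}\le(1/\mu)^{3/7}(\sigma Q)^{4/7}=Q^{4/7},$$

so the second requirement also fails with probability at most $1/5$. Hence we can fix a window in which the number $\Gamma$ of good triangles satisfies

$$\Gamma\ge\frac{p^2T}{2}\ge\frac{Qm}{320KN}.\tag{1}$$

Identify $H$ with $\mathbb F_2^n$, and functions $H\to\mathbb F_2$ with multilinear polynomials. For $a\le1/2$, at most $Q^{h(a)}$ monomials have degree at most $an$, where $h$ is the binary entropy. By complementing monomials, the polynomials of degree at most $0.92n$ have codimension at most $Q^{h(0.08)}$.

Let $X$ be the first part of the window. The polynomials of degree at most $0.92n$ that vanish outside $X$ form a space of dimension at least $|X|-Q^{h(0.08)}$. By Gaussian elimination, an $r$-dimensional space of functions has a member that is nonzero at $r$ or more points. So some polynomial $P$ in this space vanishes at no more than $Q^{h(0.08)}$ points of $X$.

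List the good triangles as $(x_i,y_i,z_i)$, and consider the $\Gamma\times\Gamma$ matrix with entries $P(y_i+z_j)$. It is diagonal, because a nonzero off-diagonal entry would give a second triangle through $y_i$. At most $6Q^{4/7+h(0.08)}$ of its diagonal entries vanish. Every monomial of $P(y+z)$ has degree at most $0.46n$ in $y$ or in $z$, so the matrix has rank at most $2Q^{h(0.46)}$. Since $h(0.08)<0.403$ and $h(0.46)<0.9954$,

$$\Gamma\le6Q^{4/7+h(0.08)}+2Q^{h(0.46)}\le8Q^{0.9954}.$$

Together with (1), this gives

$$m/N=O(KQ^{-0.0046})=O(K^2\sigma^{0.0046})=O(K^2\mu^{0.00345}).\qquad∎$$

### A.3. Fourier estimates locate the triangles

Write $\hat\phi(\xi)=\mathbb E_x\phi(x)(-1)^{\xi\cdot x}$, $(\phi*\psi)(x)=\mathbb E_y\phi(y)\psi(x+y)$ and $\|\phi\|_2^2=\mathbb E_x\phi(x)^2$.

**Lemma A4.** *Let $\mu$ be sufficiently small, with $\mu N\ge8$ an integer. Let $\mathcal F$ be a family of triples of triangle density at most $\mu^4$. Suppose $|\hat f_i(\xi)-\hat g_i(\xi)|\le\mu^{3.3}$ for all $f,g\in\mathcal F$ and all $i,\xi$.*

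*Then there is a set $S$ of $O(\mu^{0.00345}N\log^2N)$ points in the three copies of $G$ with the following property. In any matching of any member of $\mathcal F$, fewer than $3\mu N$ triangles have two or more vertices outside $S$.*

*Proof.* Choose a longest sequence of matchings $M_1,\dots,M_t$ such that:

- each $M_a$ has size $\mu N$ and lies in some $f^a\in\mathcal F$;
- across the whole sequence, all second vertices are distinct and all third vertices are distinct.

Then $t\le1/\mu$. Let $Y$ and $Z$ be the sets of second and third vertices. By maximality, no member of $\mathcal F$ has $\mu N$ disjoint triangles that avoid both $Y$ and $Z$. It suffices to prove the size bound for $|Y|=|Z|=t\mu N$. We can then repeat the construction for the other two pairs of parts, and let $S$ be the union of the six sets.

Assume $t\ge1$. For all $a,b,b'$, Parseval's identity gives

$$\|f_2^b*f_3^{b'}-f_2^a*f_3^a\|_2\le\|(f_2^b-f_2^a)*f_3^{b'}\|_2+\|f_2^a*(f_3^{b'}-f_3^a)\|_2\le2\mu^{3.3}.$$

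Let $X_a$ be the set of first vertices of $M_a$. It has density $\mu$, so the average of $f_2^a*f_3^a$ over $X_a$ is at most $\mu^3$. By Cauchy–Schwarz, the average of $f_2^b*f_3^{b'}$ over $X_a$ is at most $\mu^3+2\mu^{2.8}$. Since $1_Y\le\sum_bf_2^b$ and $1_Z\le\sum_{b'}f_3^{b'}$,

$$\mathbb E_{x\in X_a}(1_Y*1_Z)(x)\le t^2(\mu^3+2\mu^{2.8})\le\mu+2\mu^{0.8}\le\tfrac12\mu^{3/4}.$$

Thus at least half of the $t\mu N$ chosen triangles have a first vertex $x$ with $(1_Y*1_Z)(x)\le\mu^{3/4}$. Lemma A3, applied to these $m\ge t\mu N/2\ge4t$ triangles, gives the required bound. ∎

### A.4. Proof of Theorem 2

The tester rejects only if its queries contain a triangle, so it is one-sided. We describe its three steps and analyse them on an $\epsilon$-far input. "With high probability" means with probability $1-o(1)$ as $\epsilon\to0$.

**Step 1: reduce the dimension.** Restrict the input to a random window whose size is the largest power of two not exceeding $\epsilon^{-13}$. This costs no queries. From now on, $f$ denotes the restricted triple and $N$ the size of its domain. Let $\mu$ be the largest integer power of two not exceeding $\epsilon/\ln^3(1/\epsilon)$.

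Deleting the vertices of a maximal matching destroys all triangles, so the original input has a matching of size at least $\epsilon2^k/3$. By Lemma A2, with high probability $f$ has a matching of size $\Omega(\epsilon N/\ln^2(1/\epsilon))$. This is at least $4\mu N$.

**Step 2: learn a sparse set.** Run $\mu^{-5}$ rounds of the canonical tester. If $f$ has triangle density above $\mu^4$, this finds a triangle with high probability. So assume its triangle density is at most $\mu^4$.

Use $O(\mu^{-6.6}\log N)$ uniform samples to estimate all $3N$ Fourier coefficients. By Hoeffding's inequality and a union bound, with high probability every error is at most $\mu^{3.3}/2$.

Let $\mathcal F$ consist of all triples of triangle density at most $\mu^4$ whose coefficients are within $\mu^{3.3}/2$ of the estimates. Compute the set $S$ of Lemma A4 by exhaustive search, which costs no queries. With high probability $f\in\mathcal F$. In that case, for some pair of parts, $f$ has at least $\mu N/3$ disjoint triangles whose vertices in both of those parts lie in $S$.

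**Step 3: search.** Take a fresh random $Q$-window with $Q=\Theta(\epsilon^{-6.6214})$. Query every point of $S$ in its three cosets. Query each other point of those cosets independently with probability $\epsilon^{0.0035}$.

Apply Lemma A2, with $\nu=\mu/3$, to the subsystem in which the two parts from Step 2 are intersected with $S$. With high probability, the window contains at least

$$\epsilon^{\,C-13.2428+o(1)}\ge\epsilon^{-0.00351}$$

disjoint triangles, each with two vertices in $S$. Here we used $C<13.23928$. Their remaining vertices are queried independently, each with probability at least $\epsilon^{0.0035}$. So the tester finds a triangle with high probability.

**Query count.** Step 2 makes $\epsilon^{-6.6-o(1)}$ queries. The expected number of queries in Step 3 is at most

$$Q|S|/N+3Q\epsilon^{0.0035}\le\epsilon^{-6.61795-o(1)}.$$

Let the tester stop and accept if it would exceed $\epsilon^{-6.618}$ queries in total. By Markov's inequality, this happens with probability $o(1)$. ∎

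## References

[Be] F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Natl. Acad. Sci. USA* 32 (1946), 331–332.

[BX] A. Bhattacharyya and N. Xie, Lower bounds for testing triangle-freeness in Boolean functions, *Computational Complexity* 24 (2015), 65–101. Preliminary version in SODA 2010.

[CKSU] H. Cohn, R. Kleinberg, B. Szegedy and C. Umans, Group-theoretic algorithms for matrix multiplication, FOCS 2005.

[CLP] E. Croot, V. F. Lev and P. P. Pach, Progression-free sets in $\mathbb Z_4^n$ are exponentially small, *Ann. of Math.* 185 (2017), 331–337.

[CW] D. Coppersmith and S. Winograd, Matrix multiplication via arithmetic progressions, *J. Symbolic Comput.* 9 (1990), 251–280.

[EG] J. S. Ellenberg and D. Gijswijt, On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression, *Ann. of Math.* 185 (2017), 339–343.

[El] M. Elkin, An improved construction of progression-free sets, *Israel J. Math.* 184 (2011), 93–128.

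[FK] H. Fu and R. Kleinberg, Improved lower bounds for testing triangle-freeness in Boolean functions via fast matrix multiplication, RANDOM 2014. arXiv:1308.1643.

[FL] J. Fox and L. M. Lovász, A tight bound for Green's arithmetic triangle removal lemma in vector spaces, *Adv. Math.* 321 (2017), 287–297. arXiv:1606.01230.

[GW] B. Green and J. Wolf, A note on Elkin's improvement of Behrend's construction, in *Additive Number Theory*, Springer, 2010, 141–144. arXiv:0810.0732.

[HX] I. Haviv and N. Xie, Sunflowers and testing triangle-freeness of functions, arXiv:1411.4692.

[K] R. Kleinberg, A nearly tight upper bound on tri-colored sum-free sets in characteristic 2, arXiv:1605.08416.

[KSS] R. Kleinberg, W. Sawin and D. E. Speyer, The growth rate of tri-colored sum-free sets, *Discrete Analysis* 2018:12. arXiv:1607.00047.
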